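\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{definition}[dfn]{Definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{notation}[dfn]{Notation}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ends}{\operatorname{Ends}}
\def\la{\lambda}
\def\eps{\epsilon}
\def\si{\sigma}
\def\R{{\mathbb R}}
\def\n{{\mathcal N}}
\def\ol{\overline}

\begin{document}

\title{A short proof of the compactness theorem for harmonic functions on manifolds with many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kapovich's energy gap and compactness theorem,
the analytic part of Gromov's approach to Stallings' theorem.
Both assertions follow from the Poincar\'e inequality
applied to the function $\min(h,1-h)$.
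\end{abstract}

\section{Introduction}

Gromov \cite[Pages 228--230]{Gromov} showed how to split a group with
infinitely many ends along a level set of a harmonic function of least energy.
That such a function exists was proved in detail by Kapovich \cite{Kapovich},
as a consequence of a compactness theorem. The purpose of this note is to
derive that theorem from a single inequality.

Let $M$ be a connected complete Riemannian manifold of bounded geometry with
infinitely many ends. An {\em $R$--neck} is a closed $R$--ball whose
complement has three or more unbounded components. As in \cite{Kapovich}, we
assume that $M$ is covered by $R$--necks for some $R$. We write
$\ol{M}=M\cup\Ends(M)$ for the end compactification and $\la_1(M)$ for the
bottom of the spectrum of the Laplacian.

A continuous function $\chi:\Ends(M)\to\{0,1\}$ has a unique continuous
extension $h_\chi:\ol{M}\to[0,1]$ which is harmonic in $M$. The functions
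$h_\chi$ with $\chi$ nonconstant form a space $H(M)$, topologized by locally
uniform convergence in $M$.

\begin{definition}
The {\em energy} of a function $f$ is $E(f)=\int_M|\nabla f|^2$.
The {\em energy gap} of $M$ is $e(M)=\inf_{h\in H(M)}E(h)$.
\end{definition}

A group $G$ of isometries of $M$ acts on $H(M)$, and $E$ descends to the
quotient space $H(M)/G$. The main theorem of \cite{Kapovich} is the following.

\begin{thm}\label{main}
1. There is $\mu>0$, depending only on $\la_1(M)$ and the geometry of $M$,
such that $e(M)\ge\mu$.

2. Let $G$ act on $M$ isometrically and cocompactly. Then for each $T\ge0$ the
set $E^{-1}([0,T])\subset H(M)/G$ is compact. Moreover, $e(M)$ is attained.
\end{thm}

The constant in \cite{Kapovich} is also allowed to depend on $R$. Ours is
given in (\ref{mu}) below.

\medskip
{\em Sketch of the proof.} Put $\hat h=\min(h,1-h)$. For $h\in H(M)$ this
function vanishes on all ends, whatever $\chi$ may be, and so
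$$
\la_1(M)\int_M\hat h^2\le E(h).
$$
The function $\hat h$ is uniformly Lipschitz and equals $1/2$ somewhere. This
gives Part 1. For Part 2, translate a point where $h=1/2$ into a fixed compact
set and pass to a limit. By Fatou's lemma the limit again has $\hat h\in L^2$.
A Lipschitz function in $L^2$ tends to zero at infinity, so the limit takes
only the values $0$ and $1$ on the ends.

\medskip
The details occupy Sections \ref{estimates} and \ref{compactness}.
A few more lines give

\begin{thm}\label{finite}
(Finiteness theorem.) Let $G$ act on $M$ isometrically and cocompactly, and
let $T<2e(M)$. Then the functions $h\in H(M)$ with $E(h)\le T$ fall into
finitely many $G$--orbits.
\end{thm}

Taking $T=\frac32e(M)$ recovers the finiteness theorem of \cite{Kapovich},
which concerns energies below $e(M)+\mu/2$.

\medskip
{\bf Earlier work.} The proof in \cite{Kapovich} classifies necks according to
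$\chi$, arranges groups of them in a tree by means of a uniform connectivity
function, and uses uniform decay estimates on the complementary pieces.
Another proof appears in \cite[Chapter 21]{DK}. As I recall it (I did not have
the book at hand), it is credited to B.~Kleiner and rests on coarea estimates
and the linear isoperimetric inequality. The argument below needs neither the
combinatorics of necks nor estimates for the areas of level sets.

Its individual steps are familiar. Translating a sequence so that its limit is
nontrivial is done in \cite{Kapovich}, and is standard in
concentration--compactness \cite{Lions}. The passage from a spectral gap to an
$L^2$ bound, and then to decay at infinity, occurs in M.~Ramachandran's
construction of $h_\chi$, presented in \cite{Kapovich}; for graphs, see
\cite{KLSW}. There Ramachandran estimates $h_\chi-\varphi$, where $\varphi$ is
a smooth extension of $\chi$, and the bound depends on $\chi$. The
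simplification here comes from using $\hat h$ instead. It is defined without
reference to $\chi$, so the bound is uniform and survives in the limit.

\section{Preliminaries}\label{prelim}

Bounded geometry means a positive lower bound on the injectivity radius and a
two-sided bound on the sectional curvature. By {\em the geometry of $M$} we
mean these bounds and $\dim M$. The closed $r$--ball about $x$ is denoted
$B_r(x)$. We use three textbook facts.

\medskip
{\bf Volume comparison.} There are positive functions $v,V$, depending only on
the geometry of $M$, with $v(r)\le\Vol B_r(x)\le V(r)$ for all $x\in M$, $r>0$.

\medskip
{\bf Gradient estimate} \cite{CY}. There is $L>0$, depending only on the
geometry of $M$, such that every harmonic function $M\to[0,1]$ is
$L$--Lipschitz.

\medskip
{\bf Normal families.} A uniformly bounded sequence of harmonic functions has
a subsequence which converges locally uniformly, together with its gradients,
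to a harmonic function. By Fatou's lemma, $E$ is therefore lower
semicontinuous under locally uniform convergence of such functions.

\medskip
By the definition of $\la=\la_1(M)$, every compactly supported Lipschitz
function $f$ satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
\la\int_M f^2\le E(f).
\end{equation}

The next two theorems are known, and serve as background in \cite{Kapovich} as
well. To keep the note self-contained we prove them in Sections \ref{necks}
and \ref{existence} respectively.

\begin{thm}\label{gap}
(Cf.\ Pittet \cite{Pittet}.) The number $\la_1(M)$ is bounded below by a
positive constant depending only on $R$ and the geometry of $M$.
\end{thm}

\begin{thm}\label{dirichlet}
(Cf.\ Kaimanovich--Woess \cite{KW}.) For every continuous
$\chi:\Ends(M)\to\{0,1\}$ the extension $h_\chi$ exists, is unique, and has
finite energy. Moreover, $E(h_\chi)\le E(f)$ for every continuous extension
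$f:\ol{M}\to[0,1]$ of $\chi$ which is Lipschitz on $M$.
\end{thm}

In the proof of Theorem \ref{main}, Theorem \ref{dirichlet} is needed only to
know that $e(M)<\infty$.

\section{Estimates on harmonic functions}\label{estimates}

We begin with a form of Barbalat's lemma from calculus.

\begin{lem}\label{bump}
If $f:M\to\R$ is $\ell$--Lipschitz and $|f(x)|\ge t>0$, then
$$
\int_{B_r(x)}f^2\ge\frac{t^2}{4}\,v(r),\qquad\hbox{where } r=\frac{t}{2\ell}.
$$
In particular, a Lipschitz function in $L^2(M)$ tends to zero at infinity.
\end{lem}
\begin{proof}
We have $|f|\ge t/2$ on $B_r(x)$, which gives the inequality. If $f\in L^2(M)$
and $t$ is fixed, the left side tends to $0$ as $x\to\infty$. Hence the set
$\{|f|\ge t\}$ is bounded.
\end{proof}

\begin{notation}
For a harmonic function $h:M\to[0,1]$ we put $\hat h=\min(h,1-h)$.
Like $h$, this function is $L$--Lipschitz.
\end{notation}

\begin{prop}\label{key}
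Let $h:M\to[0,1]$ be harmonic.

1. If $h\in H(M)$, then $h$ takes the value $1/2$, and
$\la\int_M\hat h^2\le E(h)$.

2. If $h$ takes the value $1/2$ and $\hat h\in L^2(M)$, then $h\in H(M)$.
\end{prop}
\begin{proof}
1. The function $h$ takes values close to $0$ and close to $1$ on the
connected manifold $M$, so it takes the value $1/2$. The function $\hat h$ is
continuous on the compact space $\ol{M}$ and vanishes on $\Ends(M)$. Thus for
$\eps>0$ the function $f=\max(\hat h-\eps,0)$ has compact support in $M$.
Also $|\nabla f|\le|\nabla h|$ almost everywhere. Apply (\ref{poincare}) to
$f$ and let $\eps\to0$.

2. By Lemma \ref{bump}, $\hat h$ tends to zero at infinity. In particular,
$W=h^{-1}(1/2)$ is compact. On each component $U$ of $M\setminus W$, either
$h=\hat h$ throughout or $h=1-\hat h$ throughout. So $h$ tends to $0$ at all
ends lying in $U$, or to $1$ at all of them. Hence $h$ extends continuously to
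$\ol{M}$, with boundary values $\chi:\Ends(M)\to\{0,1\}$. If $\chi$ were
constant, the maximum principle would give $h\equiv0$ or $h\equiv1$, whereas
$h$ takes the value $1/2$.
\end{proof}

\section{Compactness theorem}\label{compactness}

We now prove Theorem \ref{main}.

\medskip
1. Let $h\in H(M)$. By Part 1 of Proposition \ref{key} and Lemma \ref{bump}
with $t=1/2$,
\begin{equation}\label{mu}
E(h)\ge\la\int_M\hat h^2\ge\mu:=\frac{\la}{16}\,v\Big(\frac{1}{4L}\Big)>0.
\end{equation}

2. Choose a compact set $K\subset M$ with $GK=M$, and put
$$
X_T=\{h\in H(M):\ E(h)\le T,\ \ h(x)=1/2\hbox{ for some }x\in K\}.
$$
Each $h\in H(M)$ takes the value $1/2$, so $X_T$ projects onto
$E^{-1}([0,T])\subset H(M)/G$. It therefore suffices to show that the
metrizable space $X_T$ is sequentially compact.

Let $h_n\in X_T$, and let $x_n\in K$ satisfy $h_n(x_n)=1/2$. Along a
subsequence, $x_n\to x\in K$ and $h_n$ converges locally uniformly to a
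harmonic function $h:M\to[0,1]$. Then $h(x)=1/2$ and $E(h)\le T$. By Fatou's
lemma and Part 1 of Proposition \ref{key},
$$
\int_M\hat h^2\le\liminf_{n\to\infty}\int_M\hat h_n^2\le T/\la.
$$
Part 2 of Proposition \ref{key} now gives $h\in H(M)$, so $h\in X_T$.

Finally, take $T>e(M)$. The lower semicontinuous function $E$ has a minimum on
the nonempty compact set $X_T$. This minimum is $e(M)$, because $X_T$ meets
every orbit of energy at most $T$. \qed

\begin{rem}
The group $G$ need not be discrete. The necks enter only through the
inequality $\la_1(M)>0$. By Theorem \ref{gap}, one may also choose $\mu$ to
depend only on $R$ and the geometry of $M$.
\end{rem}

\section{Finiteness theorem}

To prove Theorem \ref{finite} we show that $X_T$ is finite when $T<2e(M)$.
We use the splitting of energy along a weakly convergent sequence, as in
\cite{BL, Lions}.

Suppose that $X_T$ is infinite. Since it is compact, it contains a sequence of
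distinct functions $h_n=h_{\chi_n}$ converging to some $h=h_\chi\in X_T$.
After discarding at most two terms we have $\chi_n\ne\chi$ and
$\chi_n\ne1-\chi$. Then $|\chi_n-\chi|$ is a nonconstant function with values
in $\{0,1\}$, and $|h_n-h|$ is a Lipschitz extension of it. By Theorem
\ref{dirichlet},
$$
e(M)\le E(|h_n-h|)\le E(h_n-h).
$$
The gradients $\nabla h_n$ are bounded in $L^2$ and converge to $\nabla h$
locally uniformly, hence weakly in $L^2$. Therefore
$$
E(h_n-h)=E(h_n)-E(h)+o(1)\le T-e(M)+o(1).
$$
These two inequalities give $T\ge2e(M)$, a contradiction. \qed

\section{Existence of harmonic extensions}\label{existence}

This section and the next only supply the background results quoted in Section
\ref{prelim}. Our proof of Theorem \ref{dirichlet} is a variant of
Ramachandran's argument in \cite{Kapovich}.

Uniqueness follows from the maximum principle. Let $f:\ol{M}\to[0,1]$ be a
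continuous extension of $\chi$ which is Lipschitz on $M$ and has finite
energy. Such extensions exist: take $f$ smooth on $M$ and equal to $i$ on a
neighborhood of $\chi^{-1}(i)$ in $\ol{M}$, for $i=0,1$. Then $df$ has compact
support.

Exhaust $M$ by bounded smooth domains $\Omega_k$, and let $h_k$ minimize the
energy in $f+W^{1,2}_0(\Omega_k)$. Then $h_k$ is harmonic in $\Omega_k$, takes
values in $[0,1]$, and satisfies $E(h_k)\le E(f)$. Inequality (\ref{poincare})
extends to $W^{1,2}_0(\Omega_k)$ by density, so
$$
\la\int_M(h_k-f)^2\le E(h_k-f)\le4E(f).
$$
A subsequence of $(h_k)$ converges locally uniformly, with gradients, to a
harmonic function $h:M\to[0,1]$. Fatou's lemma gives $E(h)\le E(f)$ and
$h-f\in L^2(M)$. Since $h-f$ is Lipschitz, it tends to zero at infinity by
Lemma \ref{bump}. Thus $h$ is the required extension $h_\chi$, and
$E(h_\chi)\le E(f)$. \qed

\section{Necks and the bottom of the spectrum}\label{necks}

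We prove Theorem \ref{gap} by combining the doubling criterion for
non-amenability with discretization in the manner of Kanai \cite{Kanai}.
The doubling is a version of the count of trifurcation points in \cite{BK}.

Let $\n$ be a maximal set of centers of $R$--necks with pairwise distances
greater than $2R$. The necks $N(x)=B_R(x)$, $x\in\n$, are pairwise disjoint,
and every point of $M$ lies within distance $3R$ of $\n$.

\begin{lem}\label{doubling}
There are injective maps $\si_0,\si_1:\n\to\n$ with disjoint images such that
$d(x,\si_i(x))\le8R$ for all $x\in\n$ and $i=0,1$.
\end{lem}
\begin{proof}
Fix $o\in M$. For $x\in\n$ choose two distinct unbounded components
$U_0(x),U_1(x)$ of $M\setminus N(x)$ which do not contain $o$. The set
$U_i(x)$ contains a point $p$ with $d(p,x)=5R$. It then contains the ball
$B_{3R}(p)$, which meets $\n$. Let $\si_i(x)$ be a point of $\n\cap U_i(x)$
nearest to $x$. Then $d(x,\si_i(x))\le8R$ and $\si_0(x)\ne\si_1(x)$.

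Suppose that $y=\si_i(x)=\si_j(x')$ with $x\ne x'$. Write $U=U_i(x)$ and
$U'=U_j(x')$. A path from $o$ to $y$ must meet both $N(x)$ and $N(x')$; by
symmetry, assume that it meets $N(x)$ first. Then $N(x)$ is joined to $o$
outside $N(x')$, so $N(x)\cap U'=\emptyset$. Hence a shortest geodesic from
$y$ to $x$ leaves $U'$, at a first point $z\in N(x')$. The connected set
$[y,z]\cup N(x')$ misses $N(x)$, so $x'\in U$. Since $y$ and $x'$ are distinct
points of $\n$, we have $d(z,y)>R\ge d(z,x')$. Therefore
$$
d(x,x')<d(x,z)+d(z,y)=d(x,y),
$$
contrary to the choice of $y=\si_i(x)$.
\end{proof}

Below, $C$ denotes various constants depending only on $R$ and the geometry of
$M$. Let $f$ be a compactly supported Lipschitz function. For $x\in\n$ put
$B_x=B_{9R}(x)$ and $E_x=\int_{B_x}|\nabla f|^2$. Let $a(x)$ and $b(x)$ be the
averages of $f$ over $N(x)$ and $B_x$ respectively. Buser's local Poincar\'e
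inequality \cite{Buser}, valid under a lower bound on the Ricci curvature,
states that
$$
\int_{B_x}|f-b(x)|^2\le CE_x.
$$
If $y\in\n$ and $d(x,y)\le8R$, then $N(y)\subset B_x$, so the Cauchy--Schwarz
inequality gives $|a(y)-b(x)|^2\le CE_x$. Taking $y=x$ and $y=\si_i(x)$, we
obtain
$$
|a(x)-a(\si_i(x))|^2\le CE_x,\qquad \int_{B_x}f^2\le C\big(a(x)^2+E_x\big).
$$
The balls $B_x$ cover $M$, with multiplicity at most $C$ by volume comparison.
Summing over $x$, and writing $\|\cdot\|$ for the norm of $\ell^2(\n)$, we get
\begin{equation}\label{sum}
\|a-a\circ\si_i\|^2\le CE(f),\qquad \int_Mf^2\le C\big(\|a\|^2+E(f)\big).
\end{equation}
By Lemma \ref{doubling}, $\|a\circ\si_0\|^2+\|a\circ\si_1\|^2\le\|a\|^2<\infty$.
So $\|a\circ\si_i\|\le\|a\|/\sqrt2$ for some $i$, and for this $i$ we have
$\|a\|\le4\|a-a\circ\si_i\|$. Now (\ref{sum}) yields $\int_Mf^2\le CE(f)$,
that is, $\la_1(M)\ge1/C$. \qed

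\end{document}
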